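\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\per}{per}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\mot}{\mathfrak{m}}
\newcommand{\YM}{\mathrm{YM}}
\newcommand{\eps}{\varepsilon}

\title{Kleiss--Kuijf-like Relations for Open Superstring\\ Amplitudes at All Orders}
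\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines all linear relations with constant coefficients among the
colour-ordered disk amplitudes of the open superstring, for any number $n\geq4$
of massless particles and for each multiple zeta value in the low-energy
expansion. The result proves the conjectures of Mafra: the relations are shuffle
products of Eulerian idempotents, and the number of independent amplitudes is a
sum of Stirling cycle numbers. A companion theorem gives the relations at each
order in $\alpha'$, and does not involve motivic zeta values.

The proof decomposes the colour-dressed amplitude into eigenvectors of the
Hopf-power map. Monodromy limits which eigenvalues can occur at each order.
Factorisation on massless poles then shows that the permitted eigenspaces are
filled completely, by reducing the question to the four-point amplitude.
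\end{abstract}

\section{Introduction}

Section \ref{sec:amp} describes the amplitudes under study, and Section
\ref{sec:hopf} the algebra that organises them. Section \ref{sec:main} states
the two main theorems and compares them with earlier work.

\subsection{Disk amplitudes}\label{sec:amp}

The tree-level scattering of $n$ massless open superstrings in ten dimensions is
described by one function $A(\sigma)$ for each of the $(n-1)!$ cyclic orders
$\sigma$ of the particles. Its arguments are null momenta
$p_1,\dots,p_n\in\C^{10}$ summing to zero, and a polarisation for each particle.
For a gluon, this is a vector $\eps_i$ orthogonal to $p_i$. There is an expansion
\[
A(\sigma)=\sum_{w\geq0}\alpha'^{\,w}A^{(w)}(\sigma),
\]
in which $A^{(0)}=A^{\YM}$ is the super-Yang--Mills amplitude, $A^{(1)}=0$, and
the coefficients of $A^{(w)}$ are multiple zeta values of weight $w$. Since the
weight records the power of $\alpha'$, set $\alpha'=1$.

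To separate different zeta values of the same weight, Schlotterer and Stieberger
\cite{SS} pass to the algebra $\cH$ of motivic multiple zeta values. By Brown's
theorem \cite{Bro12}, there is an isomorphism of graded algebras and comodules
\[
\phi:\cH\to\Q[f_2]\otimes\Q\langle f_3,f_5,f_7,\dots\rangle,
\]
where the second factor has the shuffle product, and $\phi(\zeta^\mot(j))=f_j$
for $j=2$ and for odd $j$. Fix any such $\phi$. The motivic amplitude (Section
\ref{sec:motivic}) then expands as
\[
\phi(A^\mot(\sigma))=\sum_{m\geq0}\sum_M A_{m,M}(\sigma)\,f_2^mf_M.
\]
Here $M=(j_1,\dots,j_r)$ runs over all words, possibly empty, in the odd integers
$j\geq3$, and $f_M$ is the word $f_{j_1}\cdots f_{j_r}$.

A \emph{Kleiss--Kuijf-like relation}, or KK-like relation, for $A_{m,M}$ is an
identity $\sum_\sigma c_\sigma A_{m,M}(\sigma)=0$ whose coefficients do not depend
on the momenta or the polarisations. Abbreviate it to $A_{m,M}(c)=0$, where
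$c=\sum c_\sigma\sigma$. The same definition applies to $A^{(w)}$.

\subsection{Hopf-powers and Lie polynomials}\label{sec:hopf}

The free associative algebra on $x_1,x_2,\dots$ is a Hopf algebra in which the
letters are primitive. Its $a$th \emph{Hopf-power map} is the $a$-fold coproduct
followed by the $a$-fold product. Let $\cS^k$ be the span of the symmetrised
products
\[
\sym(c_1,\dots,c_k):=\frac1{k!}\sum_{\pi\in\mathfrak S_k}c_{\pi(1)}\cdots c_{\pi(k)}
\]
of $k$ Lie polynomials. By the Poincar\'e--Birkhoff--Witt theorem, the algebra is
$\bigoplus_k\cS^k$, and $\cS^{\leq k}:=\bigoplus_{j\leq k}\cS^j$ is the span of all
products of at most $k$ Lie polynomials. The space $\cS^k$ is the
$a^k$-eigenspace of the Hopf-power map, and the antipode acts on it by $(-1)^k$.
See \cite[Chap.~3]{Reu}, \cite{Pat} or \cite[Chap.~2]{Pan}.

The \emph{Eulerian idempotent} $e$ is the projection onto $\cS^1$. Give the
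algebra the bilinear form $\langle\,,\rangle$ for which the words are
orthonormal, and write $\cE$ for the adjoint of $e$. This is the map called the
Berends--Giele idempotent in \cite{Maf}. The adjoint of the coproduct is the
shuffle product $\sh$.

A word with distinct letters is \emph{Lyndon} if its first letter is its
smallest. For a set of Lyndon words $P_1,\dots,P_k$ which together use each of
$2,\dots,n$ once, define
\begin{equation}\label{eq:gamma}
\gamma_{1|P_1,\dots,P_k}:=1\cdot\bigl(\cE(P_1)\sh\cdots\sh\cE(P_k)\bigr).
\end{equation}
Here the letter $1$ is prefixed to each word, and the result is read as a
combination of cyclic orders. The number of such sets is the Stirling number
$c(n-1,k)$, which counts permutations of $n-1$ objects with $k$ cycles.

\begin{example}
Since $\cE(2)=2$ and $\cE(23)=\frac12(23-32)$, the element $\gamma_{1|2,3,4}$ is
the sum of all six cyclic orders, and
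\[
\gamma_{1|23,4}=\tfrac12(1234+1243+1423-1324-1342-1432).
\]
\end{example}

\subsection{Kleiss--Kuijf-like relations}\label{sec:main}

Define
\[
K(0,M)=\{1\},\qquad K(1,M)=\{3\},\qquad
K(m,M)=\{1,3,5,\dots,2m+1\}\quad(m\geq2).
\]
Mafra \cite[Sec.~1]{Maf} conjectured the following relations and dimension
formula, and supported them with explicit calculations.

\begin{thm}[Relations for each zeta value]\label{thm:main}
Let $n\geq4$, $m\geq0$, and let $M$ be any word. The relations
\[
A_{m,M}(\gamma_{1|P_1,\dots,P_k})=0,\qquad k\notin K(m,M),
\]
hold, and are a basis of all KK-like relations for $A_{m,M}$. So the number of
linearly independent functions among the $A_{m,M}(\sigma)$ is
$\sum_{k\in K(m,M)}c(n-1,k)$.
\end{thm}

The same proof handles the unrefined $\alpha'$-expansion. Set
$K(w)=K(w/2,\emptyset)$ for even $w$, and $K(w)=\{1,3,\dots,w-2\}$ for odd
$w\geq3$.

\begin{thm}[Relations at each order in $\alpha'$]\label{thm:order}
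Let $n\geq4$ and $w\neq1$. The relations
$A^{(w)}(\gamma_{1|P_1,\dots,P_k})=0$ for $k\notin K(w)$ hold, and are a basis of
all KK-like relations for $A^{(w)}$. So the number of linearly independent
functions among the $A^{(w)}(\sigma)$ is $\sum_{k\in K(w)}c(n-1,k)$.
\end{thm}

The case $w=0$ is due to Kleiss and Kuijf \cite{KK}; see also \cite{DDM}. The term
``KK-like'' comes from the study of finite one-loop amplitudes in \cite{BDJS}. At
order $\alpha'^2$, the effective action is a symmetrised trace \cite{Tse}, and
Mafra and Schlotterer \cite{MS14} found the count $c(n-1,3)$. The use of monodromy
in Proposition \ref{prop:upper} extends the argument of \cite{CMS} that the sum
over all orderings starts at order $\alpha'^{\,n-2}$. Mafra also conjectured that
\eqref{eq:gamma} gives the coefficients in the colour-trace decomposition of
\cite{BM}; this is Proposition \ref{prop:dual}.

The paper is arranged as follows. Section \ref{sec:cyclic} is pure algebra, and
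restates both theorems as an equality of vector spaces. Section \ref{sec:basic}
lists the facts about disk integrals that are taken from the literature, and
transfers them to the motivic setting. Section \ref{sec:upper} proves that the
relations hold, and Section \ref{sec:lower} that there are no others. The latter
works directly with ten-dimensional kinematics, so it does not assume that the
Mandelstam variables are algebraically independent.

\section{The Eulerian Decomposition of Cyclic Words}\label{sec:cyclic}

This section carries the eigenspaces $\cS^k$ over to cyclic orders, and identifies
the $\gamma_{1|P_1,\dots,P_k}$ as coordinates on them.

Let $\cC_n$ be the complex vector space with basis the cyclic orders of
$1,\dots,n$. For a word using each of $x_1,\dots,x_n$ once, let $\Tr$ denote its
class in $\cC_n$. All polynomials below are multilinear in the letters that they
involve.

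\begin{defn}
Let $\cC_n^k\subseteq\cC_n$ be the image under $\Tr$ of the multilinear part of
$\cS^{k+1}$. For $i\neq j$, the \emph{bracket substitution}
$\beta_{ij}:\cC_{n-1}\to\cC_n$ replaces one distinguished letter $x_*$ by
$[x_i,x_j]$; the other $n-2$ letters are indexed by $\{1,\dots,n\}\setminus\{i,j\}$.
\end{defn}

Each $\cC^k_n$ is stable under relabelling. These representations of
$\mathfrak S_n$ go back to Whitehouse \cite{Whi}.

\begin{lem}\label{lem:cyclic}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $u\in\cS^k$ and $v\in\cS^1$ use complementary sets of letters, then
$\Tr(uv)\in\cC_n^k$.
\item For each $j$, the map $y\mapsto\Tr(x_jy)$ is an isomorphism onto $\cC^k_n$
from the multilinear part of $\cS^k$ in the letters other than $x_j$. Hence
$\cC_n=\bigoplus_{k=1}^{n-1}\cC_n^k$.
\item The signed reversal $\sigma\mapsto(-1)^n\sigma^{\mathrm{rev}}$ acts on
$\cC_n^k$ by $(-1)^{k+1}$.
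\item If $k\leq n-2$, then $\cC_n^k=\sum_{i,j}\beta_{ij}(\cC_{n-1}^k)$, and the
coefficients of each element of $\cC_n^k$ sum to zero. The space $\cC_n^{n-1}$ is
spanned by the sum of all cyclic orders.
\end{enumerate}
\end{lem}

\begin{proof}
By cyclicity, $\Tr\sym(c_0,\dots,c_k)=\Tr(c_0\sym(c_1,\dots,c_k))$. This gives (i).
For (ii), take the $c_i$ to be Lie monomials, with $x_j$ occurring in $c_0$. If
$c_0=[a,b]$ with $x_j$ in $a$, use $\Tr([a,b]y)=\Tr(a[b,y])$. The derivation
$[b,\cdot]$ preserves $\cS^k$, so repeating this step reduces $c_0$ to $x_j$. Thus
the map is onto. It is injective, and the sum is direct, because
$y\mapsto\Tr(x_jy)$ is a bijection from words to cyclic orders.

Signed reversal is induced by the antipode, which gives (iii). If $k+1<n$, then
some $c_i$ has degree at least two, and so contains an innermost bracket of two
letters. This gives (iv).
\end{proof}

For a word $P=i_1\cdots i_r$, write
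$\ell(P)=[\cdots[[x_{i_1},x_{i_2}],x_{i_3}],\dots,x_{i_r}]$, and set
\[
d_{1|P_1,\dots,P_k}:=\Tr\sym(x_1,\ell(P_1),\dots,\ell(P_k))\in\cC_n^k.
\]
When the $x_i$ are generators of a gauge group, this is a symmetrised trace
contracted with chains of structure constants.

\begin{prop}[Dual bases]\label{prop:dual}
The $d_{1|P_1,\dots,P_k}$ and the $\gamma_{1|P_1,\dots,P_k}$ are dual bases of
$\cC_n$, for the bilinear form making the cyclic orders orthonormal. So, for any
function $A$ on cyclic orders,
\[
\sum_\sigma A(\sigma)\,\sigma=\sum_{k}\sum_{\{P_1,\dots,P_k\}}
A(\gamma_{1|P_1,\dots,P_k})\,d_{1|P_1,\dots,P_k}.
\]
\end{prop}

\begin{proof}
The calculation is that of \cite[Sec.~6.1.3]{Pan}, with left-normed brackets in
place of the standard bracketing. For Lie polynomials $c_1,\dots,c_l$, the
$k$-fold coproduct of $\sym(c_1,\dots,c_l)$ is
$\sum\sym(c_{B_1})\otimes\dots\otimes\sym(c_{B_k})$, summed over all ordered
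decompositions of $\{1,\dots,l\}$ into $k$ possibly empty sets. The map
$e^{\otimes k}$ keeps exactly the terms in which every $B_i$ is a singleton. Hence
\[
\bigl\langle\cE(P_1)\sh\cdots\sh\cE(P_k),\sym(c_1,\dots,c_l)\bigr\rangle
=\delta_{kl}\sum_{\pi\in\mathfrak S_k}\prod_i\langle P_i,c_{\pi(i)}\rangle.
\]
The only word in $\ell(P')$ that starts with the first letter of $P'$ is $P'$
itself. So $\langle P,\ell(P')\rangle=\delta_{PP'}$ for Lyndon $P,P'$, and the two
families are dual. Each has $(n-1)!$ members, so both are bases.
\end{proof}

To treat the two theorems together, let a \emph{component} $\star$ be either a
pair $(m,M)$ or a weight $w\neq1$, and let $A_\star$ be $A_{m,M}$ or $A^{(w)}$
accordingly. Let $V_n(\star)\subseteq\cC_n$ be the span of the colour-dressed
amplitudes $\cA_\star:=\sum_\sigma A_\star(\sigma)\sigma$, as the momenta and
polarisations vary. The KK-like relations are the annihilator of $V_n(\star)$. By
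Proposition \ref{prop:dual}, Theorems \ref{thm:main} and \ref{thm:order} therefore
amount to
\begin{equation}\label{eq:goal}
V_n(\star)=\bigoplus_{k\in K(\star)}\cC_n^k\qquad(n\geq4).
\end{equation}

\section{Basic Properties of Disk Amplitudes}\label{sec:basic}

Section \ref{sec:Z} records the known properties of disk integrals that the proof
needs. Section \ref{sec:motivic} checks that these persist motivically, and
Section \ref{sec:fact} deduces a factorisation formula in ten dimensions.

\subsection{Disk Integrals}\label{sec:Z}

Write $s_{ij}=2p_i\cdot p_j$, $p_J=\sum_{j\in J}p_j$, and
$s_J=p_J^2=\sum_{i<j\in J}s_{ij}$. A \emph{channel} is a subset $J$ with
$2\leq|J|\leq n-2$, identified with its complement. A configuration of momenta is
\emph{regular} if $s_J\neq0$ for every channel. For cyclic orders $\sigma,\tau$,
the disk integral is
\[
Z(\sigma|\tau)=\pm\int_{D(\sigma)}\frac{dz_1\cdots dz_n}{\operatorname{vol}SL_2(\mathbb R)}\,
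\frac{\prod_{i<j}|z_i-z_j|^{s_{ij}}}
{(z_{\tau_1}-z_{\tau_2})\cdots(z_{\tau_n}-z_{\tau_1})}.
\]
Here $D(\sigma)$ is the region where the $z_i$ lie on the real projective line in
the order $\sigma$, and the sign depends only on $n$ and makes the integrand of
$Z(\sigma|\sigma)$ positive. In $Z$, treat the $s_{ij}$ as indeterminates subject
only to $\sum_{j\neq i}s_{ij}=0$. Put $\cZ(\tau)=\sum_\sigma Z(\sigma|\tau)\sigma$.

The following facts are standard, and are collected in the review \cite{MS23}. See
also \cite{BSS}, and \cite{BD} for a mathematical treatment of the expansion and
its poles.

\begin{enumerate}[label=(Z\arabic*)]
\item \emph{Expansion.} $Z=\sum_{w\geq0}Z^{(w)}$, where $Z^{(w)}$ is a homogeneous
rational function of degree $w+3-n$ whose coefficients are multiple zeta values of
weight $w$. In particular $Z^{(1)}=0$. The only poles are simple ones, along the
hyperplanes $s_J=0$.

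\item \emph{Symmetry.} $Z$ is compatible with relabelling, and
$Z(\sigma^{\mathrm{rev}}|\tau)=(-1)^nZ(\sigma|\tau)$.

\item \emph{Residues.} If $\sigma=(u,v)$ and $\tau=(u',v')$, where $u,u'$ are
orderings of a channel $I$, then the residue of $Z(\sigma|\tau)$ at $s_I=0$ is
$Z(u,*|u',*)Z(*,v|*,v')$. If $I$ is not consecutive in both $\sigma$ and $\tau$,
the residue is zero.

\item \emph{Integration by parts.} As matrices, $Z=ZSZ^{(0)}$, where the entries
of $S$ (the field-theory KLT kernel) are polynomials in the $s_{ij}$. Also, $Z$
satisfies the BCJ relations in its second argument. For $n=5$ these are the
relabellings of
\[
s_{12}Z(\sigma|21345)+(s_{12}+s_{13})Z(\sigma|23145)
+(s_{12}+s_{13}+s_{14})Z(\sigma|23415)=0.
\]

\item \emph{Three and four points.} $Z(123|123)=1$. For $n=4$, let $s,t$ be the
invariants of the two channels that are consecutive in $\sigma$, and $u=-s-t$.
Then
\[
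Z(\sigma|\tau)=\frac{\kappa_\tau}{st}\,
\exp\sum_{j\geq2}\frac{\zeta(j)}j\bigl((-s)^j+(-t)^j-u^j\bigr),
\]
where $\kappa_\tau$ is a linear form that does not depend on $\sigma$.

\item \emph{Monodromy} \cite{BDV,Sti}. For a polynomial $X$ in the letters of $J$,
and $j\notin J$, put
$[X,x_j]_q=Xx_j-\exp\bigl(i\pi\sum_{l\in J}s_{lj}\bigr)x_jX$. For an ordering $v$
of $2,\dots,n-1$, put
$B_v=[\cdots[[x_1,x_{v_1}]_q,x_{v_2}]_q,\dots,x_{v_{n-2}}]_q$. Then
\[
\cZ(\tau)=\sum_vZ(1,v,n|\tau)\Tr(B_vx_n).
\]
\end{enumerate}

The coefficient of $(\beta,1,\alpha,n)$ in (Z6) is the usual form of the monodromy
relation, a sum over shuffles of $\alpha$ with the reverse of $\beta$. It comes
from setting $z_1=0$, $z_n=\infty$ and rotating the variables in $\beta$ from the
negative to the positive axis. Let $(i\pi)^dB_v^{(d)}$ be the part of $B_v$ of
degree $d$ in the $s_{ij}$, so $B_v^{(d)}$ has rational coefficients. As $Z$ is
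real, (Z6) implies
\begin{equation}\label{eq:mono}
\cZ(\tau)=\sum_{r\geq0}(-6\zeta(2))^r\sum_vZ(1,v,n|\tau)\Tr\bigl(B_v^{(2r)}x_n\bigr).
\end{equation}

Finally, by \cite{MSS11,MSS13}, there are polynomials $N_\tau$ in the momenta and
polarisations such that $A=ZN$ and $A^{\YM}=Z^{(0)}N$. By (Z4),
\begin{equation}\label{eq:AZ}
A=ZN=ZSA^{\YM}.
\end{equation}

\subsection{The Motivic Lift}\label{sec:motivic}

Let $U$ be the unipotent part of the Galois group of mixed Tate motives over
$\mathbb Z$ \cite{DG}. It acts on $\cH$ and fixes $\zeta^\mot(2)$. A homogeneous
$\xi\in\cH$ is zero if and only if its conjugates $g\xi$, for $g\in U(\C)$, all
have period zero. The Lie algebra of $U$ is free on generators
$\partial_3,\partial_5,\dots$. Under $\phi$, the operator $\partial_j$ deletes
$f_j$ from a fixed end of a word, and kills the words that do not have $f_j$ there
\cite{Bro12}.

The disk integrals are periods of the following motive. Let $R$ be the rational
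polynomial ring in the $s_{ij}$, modulo $\sum_{j\neq i}s_{ij}=0$. Expanding
$\prod(z_i-z_j)^{s_{ij}}$ in the $s_{ij}$ defines a pro-unipotent local system
$\cL$ on the moduli space $\mathcal M_{0,n}$. The group
$H^{n-3}(\mathcal M_{0,n},\cL)$ is a cohomology group of the unipotent fundamental
group of $\mathcal M_{0,n}$, and is thereby a pro-object of mixed Tate motives
over $\mathbb Z$. Its de Rham realisation is the completion of a graded $R$-module
$H_n$, which is generated by the logarithmic forms indexed by $\tau$, modulo
integration by parts. The group $U$ acts $R$-linearly on this completion. Each
$Z(\sigma|\cdot)$ is an $R$-linear function on it, and the \emph{motivic disk
integral} $Z^\mot$ is the corresponding matrix coefficient. It is characterised by
\begin{equation}\label{eq:coaction}
\per Z^\mot=Z,\qquad
g\,Z^\mot(\sigma|\omega)=Z^\mot(\sigma|g\omega)\quad(g\in U,\ \omega\in H_n).
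\end{equation}
Its coefficients are real and effective, so they lie in $\cH$. Equation
\eqref{eq:coaction} is the coaction formula of \cite{SS,DR}, where the action of
$\partial_j$ on $H_n$ appears as a matrix $M_j$. Set $A^\mot=Z^\mot N$, and define
$Z_{m,M}$ and $\cZ_{m,M}$ in the same way as $A_{m,M}$.

\begin{prop}\label{prop:motivic}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Properties (Z1)--(Z5) and Equations \eqref{eq:mono}, \eqref{eq:AZ} hold for
$Z^\mot$ and $A^\mot$, with $\zeta^\mot(j)$ in place of $\zeta(j)$.
\item Each $\cZ_{m,M}(\tau)$ is an $R$-linear combination of the
$\cZ_{m,\emptyset}(\tau')$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), it suffices to check each identity for the conjugates
$Z^g(\sigma|\omega):=Z(\sigma|g\omega)$. Now $g\omega$ is a combination of the
basic forms whose coefficients are power series in the $s_{ij}$, independent of
$\sigma$. So $Z^g$ has no new poles, and it inherits every linear relation in the
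first argument. This covers reflection and \eqref{eq:mono}. Relabellings are
automorphisms of $\mathcal M_{0,n}$, so they commute with $U$. The identities in
(Z4) are linear relations in $H_n\otimes\operatorname{Frac}R$, so $g$ preserves
them.

Modulo $s_I$, the local system $\cL$ extends over the boundary divisor
$\mathcal M_{0,|I|+1}\times\mathcal M_{0,n-|I|+1}$. There it restricts, up to
extension of scalars, to the product of the two smaller local systems. Property
(Z3) says that the residue of $Z(u,v|\omega)$ is the value of
$Z(u,*|\cdot)\otimes Z(*,v|\cdot)$ on the Poincar\'e residue of $\omega$ along this
divisor. The Poincar\'e residue is a morphism of mixed Hodge structures, up to a
Tate twist. The Hodge realisation is fully faithful \cite[Sec.~2]{DG}, so this
morphism commutes with $U$. Hence $Z^g$ satisfies (Z3).

When $n=4$, the module $H_4$ has rank one, so $U$ acts on $Z^\mot(\sigma|\tau)$
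through a character. Thus each coefficient of $\log(Z^\mot/Z^{(0)})$ is primitive.
By \cite[Th.~3.3]{Bro12}, a primitive element of weight $j$ is a rational multiple
of $\zeta^\mot(j)$, and so is determined by its period. This gives (Z5).

For (ii), let $\partial_M$ be the product of the $\partial_j$ that deletes the
word $f_M$. By \eqref{eq:coaction},
$Z_{m,M}(\sigma|\omega)=Z_{m,\emptyset}(\sigma|\partial_M\omega)$.
\end{proof}

\begin{rem*}
The rest of the paper uses nothing about the motivic lift beyond this Proposition.
The proof of Theorem \ref{thm:order} does not use the lift at all.
\end{rem*}

By \eqref{eq:AZ} and (Z2), both $A$ and $A^\mot$ inherit Lorentz invariance, gauge
invariance and relabelling symmetry from $A^{\YM}$. In particular, $V_n(\star)$ is
stable under $\mathfrak S_n$.

\subsection{Factorisation}\label{sec:fact}

In this section all particles are gluons, and the momenta lie in a fixed
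nondegenerate subspace $E\subseteq\C^{10}$ of dimension $9$ or $10$. Call a regular
configuration \emph{generic} if also $p_J\cdot p_i\neq0$ whenever $i\notin J$ and
$1\leq|J|\leq n-2$.

\begin{lem}\label{lem:irred}
For $n\geq4$, the configurations of momenta in which some $s_{ij}$ is non-zero
form an irreducible variety. The generic configurations are dense in it.
\end{lem}

\begin{proof}
Consider the open set where $s_{n-1,n}\neq0$. Its points are given by null vectors
$p_1,\dots,p_{n-2}$ whose sum $p$ has $p^2\neq0$, together with
$p_{n-1}=y-p/2$, where $y\perp p$ and $y^2=-p^2/4$. This is a smooth family of
irreducible quadrics over an irreducible base, so it is irreducible. The same
holds for each set $s_{ij}\neq0$. Configurations with only four non-zero momenta
show that any two of these sets meet, so their union is irreducible. They also
show that none of the functions $s_J$, $p_J\cdot p_i$ vanishes identically.
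\end{proof}

\begin{prop}[Gluing]\label{prop:glue}
Let $I=\{1,\dots,a\}$, where $a\in\{2,3\}$ and $n\geq a+3$. Take two gluon
configurations, with momenta $L=(p_1,\dots,p_a,-Q)$ and
$L'=(Q,p_{a+1},\dots,p_n)$. Suppose $L'$ is generic. If $a=3$, suppose $L$ is
generic; if $a=2$, suppose $p_1,p_2$ are not multiples of $Q$. Then there is a
sequence of regular $n$-gluon configurations along which
\[
s_I\sum_\sigma A(\sigma)\sigma\ \longrightarrow\
C\sum_{u,v}\sum_\eps A_L(u,*_\eps)\,A_{L'}(*_\eps,v)\Tr(uv)
\]
in each weight. Here $C\neq0$ is a normalising constant, $u$ and $v$ run over the
orderings of $I$ and its complement, and the polarisation $\eps$ of the leg $*$
runs over an orthonormal basis of $Q^\perp/Q$. The same holds for $A^\mot$.
Polarisations in $E^\perp$ can be kept fixed along the sequence.
\end{prop}

\begin{proof}
First arrange that $I$ is the only vanishing channel of $(p_1,\dots,p_n)$. Write
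any other channel as $J\cup J'$ with $J\subseteq I$ and $J'\subseteq I^c$. If
either part is empty or full, its invariant is that of a channel of $L$ or $L'$,
so is non-zero. Otherwise it is $p_J^2+p_{J'}^2+2p_J\cdot p_{J'}$. For
$y\in E\cap Q^\perp$, the isometry
\[
h_y(x)=x+(x\cdot Q)y-\bigl(x\cdot y+\tfrac12(x\cdot Q)y^2\bigr)Q
\]
fixes $Q$ and $E^\perp$, and acts trivially on $Q^\perp/Q$. So applying it to $L'$
and its polarisations does not change the claimed limit. Recall that
$p_{J'}\cdot Q\neq0$. If $p_J\cdot Q\neq0$, then $p_J\cdot h_y(p_{J'})$ has a
non-zero quadratic term in $y$. If $p_J\cdot Q=0$, then $a=2$, and it has a
non-zero linear term because $p_J$ is not a multiple of $Q$. So a general $y$
makes all these invariants non-zero.

By Lemma \ref{lem:irred}, the resulting momenta are a limit of regular
configurations. As they are all non-zero, the polarisations can be moved
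continuously with them. By \eqref{eq:AZ} and (Z3), $s_IA(\sigma)$ tends to zero
unless $\sigma=(u,v)$, in which case it tends to
\[
\sum_{u',v'}Z(u,*|u',*)\,Z(*,v|*,v')\,N_{(u',v')}.
\]
Apply $Z=ZSZ^{(0)}$ to both factors. The limit becomes $ZS\otimes ZS$ applied to
the residue of $A^{\YM}$. By the factorisation of Yang--Mills tree amplitudes, that
residue is $C\sum_\eps A_L^{\YM}\otimes A_{L'}^{\YM}$. Now use \eqref{eq:AZ} on
each side. By Proposition \ref{prop:motivic}, every step applies to $A^\mot$.
\end{proof}

\section{Existence of the Relations}\label{sec:upper}

This section proves the inclusion $\subseteq$ in \eqref{eq:goal}. Since $A=ZN$, it
suffices to prove the corresponding statement for each $\cZ(\tau)$, so the result
holds for all external states. Proposition \ref{prop:upper} does this except in
the components $(1,M)$ and $w=2$, where Proposition \ref{prop:zeta2} removes one
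further eigenspace.

\begin{prop}[Monodromy bound]\label{prop:upper}
$\cZ_{m,M}(\tau)$ lies in the sum of the $\cC^k_n$ with $k$ odd and $k\leq2m+1$.
Similarly, $\cZ^{(w)}(\tau)$ lies in the sum of the $\cC_n^k$ with $k$ odd and
$k\leq w+1$ for even $w$, or $k\leq w-2$ for odd $w$.
\end{prop}

\begin{proof}
Write $[X,x_j]_q=[X,x_j]+(1-q)x_jX$, where $q$ is the exponential in (Z6). If
$X\in\cS^{\leq k}$, then $[X,x_j]\in\cS^{\leq k}$ and $x_jX\in\cS^{\leq k+1}$. The
series $1-q$ has no constant term. So each increase of $k$ costs at least one
degree in the $s_{ij}$, and induction on the number of brackets gives
\[
B_v^{(d)}\in\cS^{\leq d+1}.
\]
By Lemma \ref{lem:cyclic}.ii, the $r$th summand of \eqref{eq:mono} lies in
$\bigoplus_{k\leq2r+1}\cC_n^k$. Only $r\leq m$ contributes to the coefficient of
$f_2^mf_M$. Only $2r\leq w$ contributes in weight $w$, and $2r=w-1$ is excluded as
$Z^{(1)}=0$. Finally, (Z2) and Lemma \ref{lem:cyclic}.iii remove all even $k$.
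\end{proof}

\begin{prop}[Terms linear in $\zeta(2)$]\label{prop:zeta2}
$\cZ^{(2)}(\tau)$ and all $\cZ_{1,M}(\tau)$ lie in $\cC_n^3$.
\end{prop}

\begin{proof}
Since $\cZ^{(2)}=\zeta(2)\cZ_{1,\emptyset}$, Proposition \ref{prop:motivic}.ii
reduces the second claim to the first. Prove that by induction on $n$. For $n=3$,
$Z^{(2)}=0$. For $n=4$, (Z5) gives $Z^{(2)}(\sigma|\tau)=-\zeta(2)\kappa_\tau$.
This does not depend on $\sigma$, so $\cZ^{(2)}(\tau)\in\cC_4^3$.

Let $n\geq5$. By Proposition \ref{prop:upper}, it suffices to show that the
$\cC_n^1$-component $X(\tau)$ of $\cZ^{(2)}(\tau)$ vanishes. By (Z3), each non-zero
residue of $\cZ^{(2)}(\tau)$ has the form
\[
\Tr\bigl(y^{(2)}z^{(0)}\bigr)+\Tr\bigl(y^{(0)}z^{(2)}\bigr),
\]
where $\Tr(yx_*)$ and $\Tr(x_*z)$ are colour-dressed disk integrals with fewer
legs. Here $y^{(0)},z^{(0)}\in\cS^1$ by Proposition \ref{prop:upper}, and
$y^{(2)},z^{(2)}\in\cS^3$ by induction. So every residue lies in $\cC_n^3$, by
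Lemma \ref{lem:cyclic}.i. Thus $X(\tau)$ has no poles, and is a homogeneous
polynomial of degree $5-n$. For $n>5$, it is zero. For $n=5$, the $X(\tau)$ are
constants satisfying the BCJ relations of (Z4). As $s_{12},s_{13},s_{14}$ are
linearly independent, these constants are zero.
\end{proof}

\section{Completeness of the Relations}\label{sec:lower}

It remains to prove the inclusion $\supseteq$ in \eqref{eq:goal}. Section
\ref{sec:four} settles $n=4$. For larger $n$, two-particle poles will supply every
required eigenspace except the line $\cC_n^{n-1}$, and Section \ref{sec:photon}
reaches this line through three-particle poles. Section \ref{sec:induction}
assembles the induction.

Fix a unit vector $\eps_0\in\C^{10}$. A \emph{scalar configuration} is one in which
every particle is a gluon with polarisation $\eps_0$, and all momenta lie in
$\eps_0^\perp$. Write
\[
a_n(\star):=\sum_\sigma A_\star(\sigma),
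\]
regarded as a function of regular scalar configurations.

\subsection{Four Particles\label{sec:four}}

\begin{prop}\label{prop:four}
Equation \eqref{eq:goal} holds for $n=4$. If $3\in K(\star)$, then $a_4(\star)$ is
not identically zero.
\end{prop}

\begin{proof}
Up to reversal there are three cyclic orders, whose consecutive channels are
$(s,t)$, $(t,u)$ and $(u,s)$. This identifies $\cC_4^1\oplus\cC_4^3$ with $\C^3$,
where $\cC_4^3$ is the line of constant triples and $\cC_4^1$ is the plane of
triples summing to zero. These are non-isomorphic irreducible representations of
$\mathfrak S_4$. So $V_4(\star)$ contains $\cC_4^1$ if the three amplitudes are not
always equal, and contains $\cC_4^3$ if their sum is not always zero.

By (Z5), the amplitude with consecutive channels $(s,t)$ is
\[
\kappa\,\exp\Bigl(\sum_{j\geq3\text{ odd}}\zeta(j)b_j\Bigr)
\sum_{m\geq0}\zeta(2)^mg_m(s,t).
\]
Here $b_j=-(s^j+t^j+u^j)/j$, the $g_m$ are defined by
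\[
\sum_{m\geq0}\zeta(2)^mg_m(s,t)
=\frac1{st}\exp\sum_{j\geq1}\frac{\zeta(2j)}{2j}(s^{2j}+t^{2j}-u^{2j}),
\qquad\deg g_m=2m-2,
\]
and $\kappa=stA^{\YM}$ is the usual symmetric kinematic factor. On scalar
configurations, $\kappa$ is a non-zero multiple of $st+tu+us$, and $s,t$ vary
freely. In the shuffle algebra, the coefficient of $f_M$ in
$\exp(\sum f_jb_j)$ is $b_M:=b_{j_1}\cdots b_{j_r}$. So the triple for the
component $(m,M)$ is
\[
\kappa\, b_M\cdot\bigl(g_m(s,t),\,g_m(t,u),\,g_m(u,s)\bigr),
\]
and $\kappa b_M$ is a non-zero polynomial.

For $m=0$, the functions $1/st$, $1/tu$, $1/us$ are unequal. For $m\geq1$, the
$g_m$ are polynomials, and
\[
\sum_{m\geq1}\zeta(2)^mg_m(s,0)=-\sum_{m\geq1}\zeta(2m)s^{2m-2},\qquad
\sum_{m\geq0}\zeta(2)^mg_m(s,-s)=-\frac{\pi}{s\sin\pi s}.
\]
Hence, at $(s,t,u)=(1,0,-1)$,
\begin{equation}\label{eq:triple}
\zeta(2)^m\bigl(g_m(s,t),\,g_m(t,u),\,g_m(u,s)\bigr)
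=-\zeta(2m)\,\bigl(1,\,1,\,2-2^{2-2m}\bigr).
\end{equation}
The sum of these entries is non-zero for all $m\geq1$, and they are unequal for
$m\geq2$. This settles the components $(m,M)$, and the weight $w=0$.

For weights $w\geq2$, divide by $\kappa$ and set $s=1$, so $b_j=t+O(t^2)$. If $w=2m$,
the triple at $t=0$ is again \eqref{eq:triple}. If $w$ is odd, it is
$\zeta(w)(1,-1,0)$, whose entries are unequal. For odd $w\geq5$, the coefficient
of $t$ in the sum of the three entries is
\[
-\sum_{\substack{j+2m=w\\ j\geq3,\ m\geq1}}\zeta(j)\zeta(2m)\bigl(4-2^{2-2m}\bigr),
\]
which is negative.
\end{proof}

\subsection{The Sum over All Orderings}\label{sec:photon}

\begin{prop}\label{prop:photon}
If $n\geq4$ and $n-1\in K(\star)$, then $a_n(\star)$ is not identically zero.
\end{prop}

\begin{proof}
The hypothesis forces $n$ to be even. Proceed by induction on $n$, the base case
being Proposition \ref{prop:four}. Let $n=2r+4$ with $r\geq1$. Define two further
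components by
\[
\star'=(m-r,M),\quad\star''=(r,\emptyset)\quad\text{if }\star=(m,M);\qquad
\star'=w-2r,\quad\star''=2r\quad\text{if }\star=w.
\]
The definition of $K$ shows that $3\in K(\star')$ and $n-3\in K(\star'')$. By
induction, neither $a_4(\star')$ nor $a_{n-2}(\star'')$ vanishes identically. By
Lemma \ref{lem:irred}, they are non-zero at some generic scalar configurations $L$
and $L'$ respectively.

Suppose $a_n(\star)=0$. The isometries of $E=\eps_0^\perp$ are transitive on
non-zero null vectors, so any two generic scalar configurations, of $4$ and $n-2$
particles, can be glued by Proposition \ref{prop:glue}. Take the orthonormal basis
there to contain $\eps_0$. A gluon amplitude with polarisations
$\eps_0,\eps_0,\eps_0,\eps$, where $\eps$ and all momenta are orthogonal to
$\eps_0$, is odd under $\eps_0\mapsto-\eps_0$ and so vanishes. Thus only
$\eps=\eps_0$ contributes. Summing over all orderings shows that the
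$\star$-component of the product
\[
\Bigl(\sum_uA_L(u,*)\Bigr)\Bigl(\sum_vA_{L'}(*,v)\Bigr)
\]
is zero, where $A$ means $\phi(A^\mot)$ if $\star=(m,M)$.

This remains true when the momenta of $L'$ are scaled by any $z\neq0$. Scaling
multiplies the weight $w''$ part of the second factor by $z^{2w''+6-n}$. So the
contribution of each $w''$ vanishes separately. Take $w''=2r$. In the motivic case,
the second factor has only the term $f_2^ra_{n-2}(r,\emptyset)$ in this weight:
smaller powers of $f_2$ have no $\cC_{n-2}^{n-3}$-component by Proposition
\ref{prop:upper}, so their coefficients sum to zero by Lemma \ref{lem:cyclic}.iv.
In both cases, then, $a_4(\star')\,a_{n-2}(\star'')=0$ at $(L,L')$. This is a
contradiction.
\end{proof}

\subsection{Induction on the Number of Particles}\label{sec:induction}

\begin{lem}\label{lem:bracket}
For $n\geq5$ and all $i\neq j$, $\beta_{ij}(V_{n-1}^{\mathrm{gl}}(\star))\subseteq
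V_n^{\mathrm{gl}}(\star)$, where $V_n^{\mathrm{gl}}(\star)\subseteq V_n(\star)$ is
the span of the $\cA_\star$ for gluon configurations.
\end{lem}

\begin{proof}
By relabelling, take $\{i,j\}=\{1,2\}$. By Lemma \ref{lem:irred} and continuity,
$V^{\mathrm{gl}}_{n-1}(\star)$ is spanned by the amplitudes of generic
configurations $L'$ in which the polarisation $\eta$ of the leg $*$ has
$\eta^2\neq0$. Let $Q$ be the momentum of this leg.

Choose a null vector $p_2$ that is orthogonal to $Q$ and $\eta$ and is not a
multiple of $Q$. Put $p_1=Q-p_2$ and $\eps_1=\eta$. As $Q$ is not in the span of
$p_2$ and $\eta$, there is a vector $\eps_2$ orthogonal to both with
$\eps_2\cdot Q\neq0$. The three-gluon amplitude has no $\alpha'$-corrections, and
$A_L(1,2,*_\eps)=-A_L(2,1,*_\eps)$ is a non-zero constant times
\[
(\eps_1\cdot\eps_2)(p_1\cdot\eps)+(\eps_2\cdot\eps)(p_2\cdot\eps_1)
-(\eps\cdot\eps_1)(Q\cdot\eps_2)=-(Q\cdot\eps_2)(\eps\cdot\eta).
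\]
So the limit in Proposition \ref{prop:glue} is a non-zero multiple of
\[
\sum_vA_{L'}(*_\eta,v)\Tr([x_1,x_2]v).
\]
Its $\star$-component is the image under $\beta_{12}$ of $\cA_\star$ at $L'$. It
lies in $V_n^{\mathrm{gl}}(\star)$, because this subspace is closed.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:order}]
Section \ref{sec:upper} gives $V_n(\star)\subseteq\bigoplus_{k\in K(\star)}\cC_n^k$.
It suffices to show that $V_n^{\mathrm{gl}}(\star)$ is already the whole of this
sum. The proof of Proposition \ref{prop:four} does this for $n=4$. Let $n\geq5$.
By induction, Lemma \ref{lem:bracket} and Lemma \ref{lem:cyclic}.iv,
$V_n^{\mathrm{gl}}(\star)$ contains $\cC_n^k$ for every $k\in K(\star)$ with
$k\leq n-2$. If $n-1\notin K(\star)$, this is all that is required. Otherwise,
these summands have codimension one in $\bigoplus_{k\in K(\star)}\cC_n^k$, and all
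their elements have coefficient sum zero. Proposition \ref{prop:photon} gives an
element of $V_n^{\mathrm{gl}}(\star)$ with non-zero coefficient sum. This proves
\eqref{eq:goal}.
\end{proof}

\subsection{Dimensions when $n\leq9$}

The table lists the number of independent functions $A_{m,M}(\sigma)$ given by
Theorem \ref{thm:main}, for any $M$. The entry $2519$ agrees with the direct search
reported in \cite{Maf}. In that case, the only relation beyond reflection is the
vanishing of the sum over all orderings.
\[
\begin{array}{c|rrrrrr}
 & n=4 & 5 & 6 & 7 & 8 & 9\\ \hline
m=0 & 2 & 6 & 24 & 120 & 720 & 5040\\
m=1 & 1 & 6 & 35 & 225 & 1624 & 13132\\
m=2 & 3 & 12 & 60 & 360 & 2519 & 20132\\
m\geq3 & 3 & 12 & 60 & 360 & 2520 & 20160
\end{array}
\]

\end{document}
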